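\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumerate,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{TheoremSN}{Theorem}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\HC}{\mathbb{H}^n_{\C}}
\newcommand{\order}{\mathcal{O}}
\newcommand{\mat}{\mathrm{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\Kiss}{Kiss}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Reg}{Reg}

\title{Kissing numbers from unitary groups of division algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

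\begin{document}

\begin{abstract}
Schmutz Schaller found hyperbolic surfaces whose number of shortest closed geodesics grows like the area to the power $4/3-\eps$. Parlier, and later Fortier Bourque and Petri in every dimension, proved upper bounds with exponent $2$. We construct closed complex hyperbolic surfaces with exponent $11/8-\eps$. We also show that $2$ is the best exponent valid in all dimensions for complex hyperbolic manifolds, once one counts the geodesics whose length exceeds the systole by at most an arbitrarily small constant.
\end{abstract}

\maketitle

\section{Introduction}

The kissing number $\Kiss(X)$ of a closed negatively curved manifold $X$, named after its counterpart for Euclidean lattices, is the number of closed geodesics of $X$ of minimal length. This length is the systole $\sys(X)$. Schmutz Schaller~\cite{Schmutz} used congruence groups to obtain closed hyperbolic surfaces with $\Kiss(X)\ge\vol(X)^{4/3-\eps}$, and conjectured that $4/3$ is the best exponent for surfaces.

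\smallskip

Parlier~\cite{Parlier} proved that a surface of genus $g$ has kissing number $O(g^2/\log g)$, and Fortier Bourque and Petri~\cite{FBP} extended this bound to real hyperbolic manifolds of any dimension. In the other direction, following work of D\'oria and Murillo~\cite{DM}, D\'oria, Freire and Murillo~\cite{DFM} reached the exponent $4/3-\eps$ in dimension $3$, and $1+\frac{1}{3k(k+1)}-\eps$ in dimension $k\ge4$. We know of no published family of closed negatively curved locally symmetric manifolds with an exponent above $4/3$. This leaves two questions: whether $4/3$ can be exceeded, and whether the exponent $2$ is an artefact of the proofs.

\smallskip

We answer the first question with quotients of the complex ball.

\begin{TheoremSN}
For all $\eps>0$, there exist closed complex hyperbolic surfaces $X$ of arbitrarily large volume such that
\[
\Kiss(X)\ge\vol(X)^{\frac{11}{8}-\eps}.
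\]
\end{TheoremSN}

We settle the second question for a stable form of the kissing number. For $\eta>0$, let $\Kiss_\eta(X)$ be the number of primitive closed geodesics of length at most $\sys(X)+\eta$. The quadratic upper bound extends to this quantity, and its exponent cannot be lowered uniformly in the dimension.

\begin{TheoremSN}
Let $n\ge2$ and $\eta>0$. Every closed complex hyperbolic manifold $X$ of complex dimension $n$ with $\sys(X)\ge1$ satisfies $\Kiss_\eta(X)\le C(n,\eta)\vol(X)^2$. If $n$ is even, then for all $\eps>0$ there exist such manifolds of arbitrarily large volume with
\[
\Kiss_\eta(X)\ge\vol(X)^{2-\frac{2}{n+2}-\eps}.
\]
\end{TheoremSN}

Our manifolds come from division algebras with an involution of the second kind, as fake projective planes do~\cite{PY}. The use of congruences to bound the systole goes back to Buser and Sarnak~\cite{BS}. We replace their estimate of the trace of $\gamma$ by one of the reduced norm of $\gamma-1$, which never vanishes for $\gamma\ne1$; Maire and Page~\cite[\S5.1]{MP} bound the minimum distance of their codes by this argument. Counting conjugacy classes by ideal classes is a classical idea, due to Latimer, MacDuffee and Eichler.

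\smallskip

What makes the count possible is that the norm bound is almost attained by explicit elements. If $\theta$ is a root of $(X^2+N^2)Q(X)+1$, then $\theta\pm iN$ are units, and their quotient is unitary and congruent to $1$ modulo $2N$. These elements generate orders of large discriminant, so each of them gives many geodesics. In complex dimension $2$, the choice $Q=X$ gives exactly the shortest ones.

\smallskip

We do not determine the best exponent for $\Kiss$ itself in any dimension, and our results do not decide the conjecture of Schmutz Schaller for real surfaces. The constants are ineffective, because we use the Brauer--Siegel theorem.

\medskip

Section~\ref{sec:construction} defines the manifolds, and Section~\ref{sec:orders} introduces the orders and estimates their class numbers. Volumes and lengths are bounded in Section~\ref{sec:volumes}. In Section~\ref{sec:count} we count geodesics and prove both lower bounds. The upper bound is the subject of Section~\ref{sec:upper}.

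\section{The construction}\label{sec:construction}

Fix an odd integer $d\ge3$, and put $n=d-1$ and $E=\Q(i)\subset\C$. We write $E_p=E\otimes\Q_p$ and $\Z_p[i]=\Z[i]\otimes\Z_p$; a hat denotes the profinite completion. Implied constants may depend on $d$, $\eps$, $\eta$ and the choices made in this section. Closed geodesics are unoriented. We refer to \cite{Reiner} and \cite[Chapters 8 and 10]{Scharlau} for algebras and involutions, and to \cite{PR} for arithmetic groups.

The prime $5$ splits in $E$. Let $D$ be the central division algebra of degree $d$ over $E$ with invariants $1/d$ and $-1/d$ at the two primes above $5$, and $0$ elsewhere. Since the two invariants are opposite, $D$ has an involution $*$ that induces complex conjugation on $E$. We have $D\otimes_\Q\R\cong\mat_d(\C)$, and after twisting $*$ by a suitable Hermitian element we may assume that it has signature $(n,1)$. Let $G$ be the algebraic group over $\Q$ with
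\[
G(\Q)=\{g\in D\mid g^*g=1\},\qquad\text{so that } G(\R)\cong\mathrm U(n,1).
\]

We choose a $*$-stable order $\order_p$ in each $D_p=D\otimes\Q_p$. Let $J$ be the diagonal matrix with $(d+1)/2$ entries $1$ and $(d-1)/2$ entries $-1$.
\begin{enumerate}[\quad $\bullet$]
\item Let $p\ne5$. As $d$ is odd, all nondegenerate Hermitian forms of rank $d$ over $E_p$ are similar. So we may identify $D_p$ with $\mat_d(E_p)$ in such a way that $x^*=J\,{}^t\bar x\,J$. We put $\order_p=\mat_d(\Z_p[i])$.
\item We have $D_5=B\times B^{\rm op}$ with $(x,y)^*=(y,x)$, where $B$ is a division algebra of degree $d$ over $\Q_5$. We put $\order_5=\order_B\times\order_B^{\rm op}$, where $\order_B$ is the maximal order of $B$.
\end{enumerate}
For odd $p$ there is only one unimodular Hermitian lattice of rank $d$ over $\Z_p[i]$. We can therefore arrange that almost all the $\order_p$ are the completions of one $*$-stable order of $D$. Then there is an order $\order$ of $D$ whose completion is $\order_p$ for every $p$.

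Let $\A_f$ be the ring of finite ad\`eles of $\Q$. Let $K=G(\A_f)\cap\widehat\order$, and let $K(m)$ be its normal subgroup $G(\A_f)\cap(1+m\widehat\order)$. By Borel's finiteness theorem we can write
\[
G(\A_f)=\bigsqcup_{j=1}^{j_0}G(\Q)\,g_jK .
\]
Define
\[
\Gamma_j=G(\Q)\cap g_jKg_j^{-1},\qquad \Gamma_j(m)=G(\Q)\cap g_jK(m)g_j^{-1}.
\]
Since $G$ is anisotropic over $\Q$, these are cocompact lattices in $G(\R)$.

For $\gamma\in\Gamma_j(m)$, the element $(\gamma-1)/m$ lies in an order, so its reduced characteristic polynomial has coefficients in $\Z[i]$. If $\gamma$ has finite order and $m\ge3$, then the roots of this polynomial have modulus less than $1$, which forces $\gamma=1$. Hence for $m\ge3$ the quotient
\[
X_j(m)=\Gamma_j(m)\backslash\HC
\]
of the complex hyperbolic space is a closed manifold with fundamental group $\Gamma_j(m)$.

We normalise the sectional curvature of $\HC$ to lie in $[-1,-1/4]$. Every $\gamma\ne1$ in $\Gamma_j(m)$ is loxodromic. It has $d-2$ eigenvalues of modulus $1$ and two eigenvalues of moduli $r(\gamma)^{\pm1}$ with $r(\gamma)>1$, and its conjugacy class corresponds to an oriented closed geodesic of length $2\log r(\gamma)$; see \cite{Goldman}.

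\smallskip

In Sections~\ref{sec:orders} to~\ref{sec:count}, $N$ is a large prime with $N\equiv1\bmod5$, and $m=2N$.

\section{Orders and class numbers}\label{sec:orders}

\subsection{Admissible polynomials}
We say that $P\in\Z[X]$ is \emph{admissible} if
\begin{enumerate}[\quad (i)]
\item $P=(X^2+N^2)Q+1$, where $Q\in\Z[X]$ is monic of degree $d-2$;
\item $P$ is irreducible modulo $5$;
\item $P$ has exactly $d-2$ real roots, and all its roots have modulus at most $2N$.
\end{enumerate}
Let $P$ be admissible, with discriminant $\Delta_P$, and let $\theta$ be a root of $P$. Put
\[
M=\Q(\theta),\quad L=M(i),\quad R_0=\Z[\theta],\quad R=\Z[i][\theta].
\]
The field $L$ has degree $d$ over $E$. We write $a\mapsto\bar a$ for the nontrivial automorphism of $L/M$. From
\begin{equation}\label{eq:unit}
(\theta-iN)(\theta+iN)Q(\theta)=-1
\end{equation}
we see that $\theta\pm iN\in R^\times$. Therefore
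\begin{equation}\label{eq:gamma}
\gamma_P=\frac{\theta+iN}{\theta-iN}=1+\frac{im}{\theta-iN}
\end{equation}
lies in $1+mR$ and satisfies $\gamma_P\bar\gamma_P=1$. Since $\theta=iN(\gamma_P+1)/(\gamma_P-1)$, the element $\gamma_P$ generates $L$ over $E$, and its minimal polynomial $f_P\in E[X]$ determines $P$.

Let $z$ be the root of $P$ in the upper half-plane. The only root of $f_P$ outside the closed unit disc has modulus
\begin{equation}\label{eq:r}
r_P=\frac{|z+iN|}{|z-iN|}=|z+iN|^2\,|Q(z)|,
\end{equation}
where the second equality comes from \eqref{eq:unit}. By (iii), both $r_P$ and $|\Delta_P|$ are at most $N^{O(1)}$.

\subsection{Class numbers}
Let $S$ be an order in a number field $F$. We write $\Delta_S$ for its discriminant, $\Reg(S)$ for its regulator, and $\Pic(S)=\A_{F,f}^\times/F^\times\widehat S^\times$ for its class group.

\begin{lem}\label{lem:BS}
If $F$ has degree at most $2d$, then
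\[
|\Delta_S|^{1/2-\eps}\ll|\Pic(S)|\Reg(S)\ll|\Delta_S|^{1/2+\eps}.
\]
\end{lem}
\begin{proof}
For the maximal order $\Z_F$ this is the Brauer--Siegel theorem in bounded degree~\cite{Brauer}. In general, \cite[Theorem I.12.12]{Neukirch} gives
\[
|\Pic(S)|=|\Pic(\Z_F)|\,\frac{[\widehat\Z_F^\times:\widehat S^\times]}{[\Z_F^\times:S^\times]}.
\]
The denominator is $\Reg(S)/\Reg(\Z_F)$, up to a bounded factor that comes from roots of unity. In any $\Z_p$-order of rank at most $2d$, the units have relative additive measure at least $(1-1/p)^{2d}$. So the numerator equals $[\Z_F:S]=|\Delta_S/\Delta_{\Z_F}|^{1/2}$ up to a factor of at most $\prod_{p\mid\Delta_S}(1-1/p)^{-2d}\ll|\Delta_S|^\eps$.
\end{proof}

Let $T$ be the torus over $\Q$ defined in $L$ by the equation $t\bar t=1$, and let $H_P$ be the order of the image of $T(\A_f)$ in $\Pic(R)$.

\begin{propo}\label{prop:class}
For every admissible $P$ we have $H_P\gg|\Delta_P|^{1/2}N^{-\eps}$.
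\end{propo}
\begin{proof}
Write $\nu(a)=a\bar a$. For odd $p$, every unit of $R_0\otimes\Z_p$ is a sum of two squares by Hensel's lemma, so it is the norm of a unit of $R\otimes\Z_p$. For $p=2$, the norms contain the squares, which have index at most $4^d$. Thus $[\widehat R_0^\times:\nu(\widehat R^\times)]\le4^d$.

Let $M^+\subset M^\times$ consist of the elements that are positive at all real places, and put
\[
Y=\{a\in\A_{L,f}^\times\mid\nu(a)\in M^\times\widehat R_0^\times\},\qquad
Y'=\{a\in\A_{L,f}^\times\mid\nu(a)\in M^+\nu(\widehat R^\times)\}.
\]
Then $[Y:Y']\le8^d$. The image of $Y$ in $\Pic(R)$ is the kernel of $\nu\colon\Pic(R)\to\Pic(R_0)$.

Let $a\in Y'$. After multiplying $a$ by an element of $\widehat R^\times$, we have $\nu(a)\in M^+$. This element is a local norm at every place of $M$, so by the Hasse norm theorem it equals $\nu(b)$ for some $b\in L^\times$. Then $a/b\in T(\A_f)$. It follows that
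\[
H_P\ge8^{-d}\,\frac{|\Pic(R)|}{|\Pic(R_0)|}.
\]

The groups $R_0^\times$ and $R^\times$ have ranks $d-2$ and $d-1$. The logarithmic image of $\gamma_P$ is nonzero, has length $O(\log N)$, and changes sign under $a\mapsto\bar a$. So $R_0^\times$ and $\gamma_P$ generate a subgroup of finite index of $R^\times$, and $\Reg(R)\ll\Reg(R_0)\log N$. Finally $|\Delta_{R_0}|=|\Delta_P|$ and $|\Delta_R|=4^d\Delta_P^2$, and we conclude by Lemma~\ref{lem:BS}.
\end{proof}

\section{Volumes and lengths}\label{sec:volumes}

\subsection{Volume}
Put $I_j=[\Gamma_j:\Gamma_j(m)]$.

\begin{lem}\label{lem:vol}
We have $\vol(X_j(m))\asymp I_j\ll N^{d^2-1}$.
\end{lem}
\begin{proof}
The volume is a constant multiple of the covolume of $\Gamma_j(m)$ in $G(\R)$, which gives the first relation. The reduced norm maps $\Gamma_j$ to $\Z[i]^\times$, so its kernel $\Gamma_j^1$ has index at most $4$. Conjugating by $g_j$ and reducing modulo $2$ and $N$ embeds $\Gamma_j^1/(\Gamma_j^1\cap\Gamma_j(m))$ in the product of $(\order/2\order)^\times$ with one of $\mathrm{SL}_d(\F_N)$ and $\mathrm{SU}_d(\F_N)$. Both of these groups have order $O(N^{d^2-1})$.
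\end{proof}

\subsection{Minimal length}
Here we use the fact that $D$ has no zero divisors, as in \cite[\S5.1]{MP}.

\begin{propo}\label{prop:min}
For all $\gamma\ne1$ in $\Gamma_j(m)$, we have $r(\gamma)\ge4N^d-3$.
\end{propo}
\begin{proof}
The reduced norm of $(\gamma-1)/m$ is a nonzero Gaussian integer. With $r=r(\gamma)$, we get
\[
(2N)^d\le|\nrd(\gamma-1)|\le2^{d-2}(r+1)(r^{-1}+1)\le2^{d-2}(r+3).\qedhere
\]
\end{proof}

In particular the systole of $X_j(m)$, and hence its volume, tends to infinity with $N$.

\section{Counting short geodesics}\label{sec:count}

\subsection{Embeddings}
Let $P$ be admissible. We first embed $R$ locally, and then globally. We write $R_p=R\otimes\Z_p$.

\begin{lem}\label{lem:local}
For every prime $p$, there exists $\theta_p\in\order_p$ with $\theta_p^*=\theta_p$ and reduced characteristic polynomial $P$, whose centraliser in $\order_p$ is $\Z_p[i][\theta_p]\cong R_p$.
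\end{lem}
\begin{proof}
Consider the bilinear form $\Tr_{M/\Q}(uv/P'(\theta))$ on $R_0$. By Euler's identities it is integral, and $\Tr(\theta^k/P'(\theta))$ equals $0$ for $0\le k\le d-2$ and $1$ for $k=d-1$. So the form is unimodular. The span of $1,\dots,\theta^{(d-3)/2}$ is totally isotropic, and $\theta^{(d-1)/2}$ is orthogonal to it and has square $1$. The form is therefore odd, with the same signature as $J$, so it is isometric to $J$ over $\Z$ by the classification of indefinite unimodular lattices \cite[Chapter V]{Serre}.

In a suitable basis, multiplication by $\theta$ is thus a matrix $A\in\mat_d(\Z)$ with $J\,{}^t\!A\,J=A$. For $p\ne5$ we take $\theta_p=A$. Its centraliser in $\order_p$ is the ring of $R_p$-linear endomorphisms of $R_p$, which is $R_p$.

Since $P$ is irreducible modulo $5$, the ring $\Z_5[X]/(P)$ is the ring of integers of the unramified extension of degree $d$ of $\Q_5$, which is a maximal subfield of $B$. We take $\theta_5=(b,b)$, where $b\in\order_B$ is a root of $P$.
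\end{proof}

We will use Landherr's Hasse principle for Hermitian forms over $(D,*)$, in the following form \cite[Chapter 10, \S6]{Scharlau}. If $h=h^*\in D^\times$ can be written $u_v^*u_v$ with $u_v\in(D\otimes\Q_v)^\times$ for every place $v$ of $\Q$, then $h=u^*u$ for some $u\in D^\times$.

\begin{propo}\label{prop:global}
There exist a root $\theta\in D$ of $P$ with $\theta^*=\theta$ and an element $g\in G(\A_f)$ such that $g^{-1}\theta g=(\theta_p)_p$.
\end{propo}
\begin{proof}
The extension $L/E$ has local degree $d$ at both primes above $5$, so it embeds in $D$. Let $\theta_0\in D$ be a root of $P$, and identify $L$ with $E(\theta_0)$ during this proof. The element $\theta_0^*$ is also a root of $P$. By the Skolem--Noether theorem, the space
\[
W=\{h\in D\mid\theta_0^*h=h\theta_0\}
\]
is nonzero. It is stable under $*$ and under multiplication by $i$, so it contains some $h=h^*\ne0$. Then $W=hL$, and $a^*h=h\bar a$ for $a\in L$. Hence the Hermitian elements of $W$ are those of $hM$. The same descriptions hold over every completion of $\Q$.

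Choose $\theta_\infty=\theta_\infty^*\in\mat_d(\C)$ with characteristic polynomial $P$. For instance, let the real roots act on an orthogonal basis of a positive definite subspace of dimension $d-2$, and let $z$ and $\bar z$ act on two isotropic lines of its orthogonal complement.

For every place $v$, the elements $\theta_v$ and $\theta_0$ have the same separable reduced characteristic polynomial. So $\theta_v=u_v\theta_0u_v^{-1}$ for some $u_v\in(D\otimes\Q_v)^\times$. For almost all $p$, we have $\theta_0\in\order_p$ and the order $R_p$ is maximal. Both elements then make $\Z_p[i]^d$ a free $R_p$-module of rank one, and we take $u_p\in\order_p^\times$. The equation $\theta_v^*=\theta_v$ says that $u_v^*u_v\in W\otimes\Q_v$. Thus
\[
u_v^*u_v=h\xi_v,
\]
where $(\xi_v)_v$ is an id\`ele of $M$.

Let $\chi$ be the quadratic character of $\A_M^\times$ attached to $L/M$; by class field theory its kernel is $M^\times\nu(\A_L^\times)$. Put $e=\chi((\xi_v)_v)\in\{\pm1\}$. The field $M$ has an odd number of real places, and they all ramify in $L$. Replacing $\xi_\infty$ by $e\xi_\infty$ therefore gives an id\`ele in the kernel of $\chi$. Moreover, for $(a_v)_v\in\A_L^\times$, replacing $u_v$ by $u_va_v$ multiplies $\xi_v$ by $\nu(a_v)$ and leaves $\theta_v$ unchanged. So we may assume that for some $\xi\in M^\times$ we have
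\[
h\xi=u_p^*u_p\ \text{ for all primes }p,\qquad h\xi=e\,u_\infty^*u_\infty .
\]
The rational number $\nrd(h\xi)$ is a norm from $E_p$ for every $p$, so it is positive by Hilbert reciprocity. As it equals $e^d|\nrd(u_\infty)|^2$ and $d$ is odd, we find $e=1$.

By the Hasse principle, $h\xi=u^*u$ with $u\in D^\times$. Since $h\xi\in W$, the element $\theta=u\theta_0u^{-1}$ satisfies $\theta^*=\theta$. Finally $g=(uu_p^{-1})_p$ belongs to $G(\A_f)$, and $g^{-1}\theta g=(\theta_p)_p$.
\end{proof}

\subsection{Number of conjugacy classes}
Let $c_j(P)$ be the number of conjugacy classes of $\Gamma_j(m)$ whose reduced characteristic polynomial is $f_P$. Their geodesics have length $2\log r_P$.

\begin{propo}\label{prop:count}
For every admissible $P$ we have
\[
\sum_{j=1}^{j_0}\frac{c_j(P)}{I_j}\gg|\Delta_P|^{1/2}N^{-\eps}.
\]
\end{propo}
\begin{proof}
Take $\theta$ and $g$ from Proposition~\ref{prop:global}, identify $L$ with $E(\theta)\subset D$, and put $\gamma=\gamma_P$. Then $\gamma\in G(\Q)$, and its centraliser in $G$ is $T$. By \eqref{eq:gamma} and Lemma~\ref{lem:local},
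\begin{equation}\label{eq:optimal}
g^{-1}\gamma g\in K(m)\qquad\text{and}\qquad T(\A_f)\cap gKg^{-1}\subset\widehat R^\times .
\end{equation}

For $t\in T(\A_f)$, choose a decomposition $tg=\alpha g_jk$ with $\alpha\in G(\Q)$ and $k\in K$. As $t$ commutes with $\gamma$, the element
\[
\gamma_t=\alpha^{-1}\gamma\alpha=g_jk\,(g^{-1}\gamma g)\,k^{-1}g_j^{-1}
\]
lies in $\Gamma_j(m)$. Suppose that $t'g=\alpha'g_jk'$ with the same $j$, and that $\gamma_{t'}=\delta^{-1}\gamma_t\delta$ with $\delta\in\Gamma_j$. Then $s=\alpha'\delta^{-1}\alpha^{-1}$ commutes with $\gamma$, so $s\in T(\Q)$, and
\[
t'gK=s\alpha\delta g_jK=s\alpha g_jK=stgK .
\]
By \eqref{eq:optimal}, $t$ and $t'$ have the same image in $\Pic(R)$. Summing over $j$, we have thus found at least $H_P$ classes for conjugation by the groups $\Gamma_j$.

Let $C$ be the centraliser of $\gamma_t$ in $\Gamma_j$. The $\Gamma_j$-class of $\gamma_t$ splits into
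\[
[\Gamma_j:C\,\Gamma_j(m)]\ge\frac{I_j}{[C:\langle\gamma_t\rangle]}
\]
classes of $\Gamma_j(m)$. To bound the denominator, view $C$ as a group of units of $L$ contained in $T(\Q)$. Let $\sigma\colon L\to\C$ be the $E$-embedding with $\sigma(\theta)=z$, and put $\lambda(c)=\log|\sigma(c)|$. If $\lambda(c)=0$, then all the conjugates of $c$ have modulus $1$, because $c\bar c=1$. So the kernel of $\lambda$ consists of roots of unity of $L$ and has bounded order. If $\lambda(c)\ne0$, then $c$ has translation length $2|\lambda(c)|$. A bounded power of $c$ lies in $\Gamma_j(3)$, which gives $|\lambda(c)|\gg\sys(X_j(3))\gg1$. Therefore
\[
[C:\langle\gamma_t\rangle]\ll\log r_P\ll\log N,
\]
and the result follows from Proposition~\ref{prop:class}.
\end{proof}

\subsection{Asymptotic analysis}
It remains to find many admissible polynomials for which $r_P$ is close to the bound of Proposition~\ref{prop:min}.

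\begin{lem}\label{lem:many}
Let $\eta>0$. For large $N$, there are $\gg N^{(d-1)(d-2)/2}$ admissible polynomials $P$ such that $|\Delta_P|\gg N^{d(d-1)}$ and $r_P\le e^{\eta/2}(4N^d-3)$.
\end{lem}
\begin{proof}
We first check that $\F_5[X]$ contains a monic irreducible polynomial $P_0$ of degree $d$ with $P_0\equiv1\bmod X^2+1$. For $d=3$, take $X^3+X+1$. Let $d\ge5$. There are $15$ nontrivial characters modulo $X^2+1=(X-2)(X+2)$. Their $L$-functions are polynomials of degree at most $1$, whose inverse roots have modulus at most $\sqrt5$ \cite[Chapter 4]{Rosen}. The sum of the von Mangoldt function over the monic polynomials of degree $d$ congruent to $1$ is thus at least
\[
\frac{5^d-2-15\cdot5^{d/2}}{16}>2\cdot5^{d/3}.
\]
As $d$ is odd, proper prime powers contribute less than $2\cdot5^{d/3}$. So $P_0$ exists. Write $P_0=(X^2+1)Q_0+1$.

Choose $0<\delta<1$ with $(1+\delta^2)^{d/2}<e^{\eta/2}$. In the space of monic real polynomials of degree $d-2$, fix a compact box $U$ with nonempty interior, all of whose members have distinct real roots in $(-\delta,\delta)$. Consider the polynomials $Q\in\Z[X]$ such that
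\[
Q\equiv Q_0\bmod5\qquad\text{and}\qquad q(X)=N^{2-d}Q(NX)\in U .
\]
Their number is $\gg N^{1+2+\dots+(d-2)}$. For each of them, $P=(X^2+N^2)Q+1$ reduces to $P_0$ modulo $5$, and
\[
N^{-d}P(NX)=(X^2+1)q(X)+N^{-d}.
\]
The roots of $(X^2+1)q$ are simple, uniformly separated, and of modulus at most $1$. So for large $N$ the polynomial $P$ is admissible, $|\Delta_P|\asymp N^{d(d-1)}$, and $z=(i+o(1))N$. By \eqref{eq:r},
\[
r_P=(4+o(1))N^d|q(i)|\le(4+o(1))N^d(1+\delta^2)^{d/2}.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:near}
Let $n\ge2$ be even and let $\eta,\eps>0$. There exist closed complex hyperbolic manifolds $X$ of complex dimension $n$, with arbitrarily large systole and volume, such that
\[
\Kiss_\eta(X)\ge\vol(X)^{2-\frac{2}{n+2}-\eps}.
\]
\end{thm}
\begin{proof}
Let $d=n+1$. We sum Proposition~\ref{prop:count} over the polynomials of Lemma~\ref{lem:many}. Since
\[
\frac{(d-1)(d-2)}2+\frac{d(d-1)}2=(d-1)^2,
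\]
for every large $N$ there is an index $j$ such that $\sum_Pc_j(P)\gg I_jN^{(d-1)^2-\eps}$. Different polynomials $P$ give different conjugacy classes. By Proposition~\ref{prop:min}, the corresponding geodesics of $X=X_j(m)$ have length at most $\sys(X)+\eta$. This is less than $2\sys(X)$, so they are primitive, and each of them comes from at most two classes. Lemma~\ref{lem:vol} now gives
\[
\Kiss_\eta(X)\gg\vol(X)^{1+\frac{(d-1)^2-\eps}{d^2-1}},
\]
and $1+\frac{d-1}{d+1}=2-\frac{2}{n+2}$.
\end{proof}

\begin{rmk}
The same argument with a single polynomial gives manifolds in which one length of $[\sys(X),\sys(X)+\eta]$ has multiplicity at least $\vol(X)^{\frac32-\frac1{2n+4}-\eps}$.
\end{rmk}

\subsection{Surface case}
We now take $d=3$. In this case the congruences are strong enough to identify the shortest geodesics.

\begin{propo}\label{prop:trace}
Let $N\ge7$. Any element of $\Gamma_j(m)$ of trace $3+4iN^3$ defines a shortest closed geodesic of $X_j(m)$.
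\end{propo}
\begin{proof}
Let $\gamma\ne1$ be any element of $\Gamma_j(m)$, and let $\tau$ be its trace. Its determinant is a unit of $\Z[i]$ congruent to $1$ modulo $m$, so it equals $1$. As $\gamma$ is unitary, its characteristic polynomial is
\[
X^3-\tau X^2+\bar\tau X-1 .
\]
The second and third elementary symmetric functions of the eigenvalues of $\gamma-1$ are $\bar\tau-2\tau+3$ and $\tau-\bar\tau$. They are divisible by $m^2$ and $m^3$ respectively, and the latter is $\nrd(\gamma-1)\ne0$. Adding them shows that $\tau\equiv3\bmod m^2$. Therefore
\[
\tau=3+4N^2u+4iN^3w,\qquad u,w\in\Z,\quad w\ne0 .
\]
Note that $r(\gamma)$ and $|\tau|$ differ by at most $2$.

If $|w|\ge2$, then $|\tau|\ge8N^3$. If $|w|=1$ and $u\ne0$, then
\[
|\tau|^2\ge16N^6+(4N^2-3)^2\ge(4N^3+N)^2 .
\]
In both cases $r(\gamma)\ge4N^3+N-2>4N^3+3$. The two remaining traces $3\pm4iN^3$ are exchanged by inversion, so they give the same value of $r(\gamma)$, which is at most $4N^3+3$.
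\end{proof}

\begin{thm}\label{thm:surface}
For all $\eps>0$, there exist closed complex hyperbolic surfaces $X$ of arbitrarily large volume such that $\Kiss(X)\ge\vol(X)^{11/8-\eps}$.
\end{thm}
\begin{proof}
Let $P=X^3+N^2X+1$. It reduces to $X^3+X+1$ modulo $5$, its discriminant is $-4N^6-27$, and its roots have modulus at most $2N$. So it is admissible. By \eqref{eq:gamma}, the trace of $\gamma_P$ over $E$ is
\[
3-2iN\,\frac{P'(iN)}{P(iN)}=3+4iN^3 .
\]
By Proposition~\ref{prop:count}, we have $c_j(P)\gg I_jN^{3-\eps}$ for some $j$. By Proposition~\ref{prop:trace}, all these classes define shortest geodesics of $X=X_j(m)$. Since $\vol(X)\asymp I_j\ll N^8$, we obtain
\[
\Kiss(X)\gg\vol(X)^{1+\frac{3-\eps}{8}}.\qedhere
\]
\end{proof}

\section{Complement: the upper bound}\label{sec:upper}

The following packing argument gives an analogue for $\Kiss_\eta$ of the bounds of \cite{Parlier} and \cite{FBP}, without their logarithmic factor. Together with Theorem~\ref{thm:near}, it proves the second theorem of the introduction.

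\begin{propo}
Let $X$ be a closed complex hyperbolic manifold of complex dimension $n$ with $\sys(X)\ge1$. Then $\Kiss_\eta(X)\le C(n,\eta)\vol(X)^2$.
\end{propo}
\begin{proof}
Put $s=\sys(X)$ and $b=\eta/2+1$. Let $\Sigma$ be a maximal $\frac12$-separated subset of $X$. The open balls of radius $\frac14$ around its points are embedded and disjoint, so $|\Sigma|\ll\vol(X)$.

Cut a closed geodesic of length at most $s+\eta$ into two halves, and move the two cut points to nearest points $x,y\in\Sigma$. The geodesic is then freely homotopic to the union of two geodesic arcs between $x$ and $y$, each of length at most $s/2+b$. A free homotopy class contains only one closed geodesic. It therefore suffices to bound the number of such arcs, for given $x$ and $y$, in terms of $n$ and $\eta$.

These arcs correspond to the lifts of $y$ in the ball of radius $s/2+b$ around a fixed lift $\tilde x$ of $x$. The lifts of $y$ are at mutual distance at least $s\ge1$. If $e^s\le4\cosh 2b$, their number is bounded by a comparison of volumes.

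Assume now that $e^s>4\cosh2b$. Take two of these lifts, at distances $a_1$ and $a_2$ from $\tilde x$ and seen from $\tilde x$ at an angle $\alpha$. Since $a_1+a_2\ge s$, we have $|a_1-a_2|\le2b$. The curvature is at least $-1$, so Toponogov's theorem gives
\[
\frac{e^s}2\le\cosh s\le\cosh(a_1-a_2)+(1-\cos\alpha)\sinh a_1\sinh a_2\le\frac{e^s}4+\frac{\alpha^2e^{s+2b}}8 .
\]
Hence $\alpha\ge e^{-b}$. The number of directions in $\R^{2n}$ at mutual angles at least $e^{-b}$ is bounded in terms of $n$ and $\eta$, which completes the proof.
\end{proof}

\end{document}
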